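# Generic stabilizers for simple algebraic groups acting on arbitrary modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simple algebraic group, over an algebraically closed field of characteristic other than 2, has a generic stabilizer on every finite-dimensional rational module and on every Grassmannian variety of such a module. This removes the irreducibility hypothesis from a theorem of Guralnick and Lawther. In characteristic 2 we prove the statement about modules under the assumption of complete reducibility, and show that it fails without that assumption. We also show that its analogue for stabilizer group schemes fails in every positive characteristic.

## 1. Introduction

### 1.1. Statement of main results

Fix an algebraically closed field $K$ of characteristic $p$. An action of an algebraic group $H$ on an irreducible variety $X$ has a *generic stabilizer* if the stabilizers $C_H(x)$ are conjugate for all $x$ in some dense open subset. We are concerned with the case where $H$ is simple and $X$ is a module $V$ or the Grassmannian $\mathcal G_k(V)$ of its $k$-dimensional subspaces.

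In characteristic zero, Richardson [Ri] proved that a reductive group has a generic stabilizer on any smooth irreducible affine variety. In positive characteristic generic stabilizers need not exist. Martin [M] showed that the completely reducible degenerations of the stabilizers are nevertheless generically conjugate.

For $G$ simple and $V$ **irreducible**, Guralnick and Lawther [GL] proved that there is a generic stabilizer on $V$ and on each $\mathcal G_k(V)$. The only exception is $\mathcal G_4$ of the spin module for $B_3$ or $C_3$ with $p=2$. Garibaldi and Guralnick [GG] proved the statement about $V$ at the level of group schemes, and Rizzoli [Riz] treated varieties of totally singular subspaces; both keep the irreducibility hypothesis. For reducible faithful modules, Burness, Gerhardt and Guralnick [BGG] showed that the generic stabilizer is trivial once $\dim V/V^G$ exceeds an explicit bound, for instance $\frac94n^2$ for $\mathrm{SL}_n$ with $n\ge3$. Our main result has no condition on dimension.

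**Theorem 1.** *Let $G$ be a simple algebraic group over $K$, and let $V$ be any rational $G$-module of finite dimension $d$.*

1. *If $p\ne2$, or if $V$ is completely reducible, then $G$ has a generic stabilizer on $V$.*
2. *If $p\neq2$, then $G$ has a generic stabilizer on $\mathcal G_k(V)$ for all $1\le k<d$.*

We refer to the two parts as (i) and (ii). By Lemma 2.2(a) below they have the following consequence.

**Corollary 2.** *Theorem 1 holds for every connected reductive group with simple derived subgroup.*

The exception found in [GL] shows that (ii) cannot be extended to $p=2$. Our second theorem shows that the hypothesis in (i) cannot be dropped, and that the theorem of [GG] has no similar extension.

**Theorem 3.**

1. *If $p=2$, then $\mathrm{SL}_2$ has no generic stabilizer on the space of binary quartic forms.*
2. *Let $p>0$, let $n\ge11$ be odd and let $N=K^n$. On the completely reducible $\mathrm{SL}_n$-module $\Lambda^2N^*\oplus\Lambda^2N^*\oplus N^{(p)}$ there is no dense open set on which the stabilizer group schemes are conjugate.*

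Theorem 1 is an existence theorem: we do not tabulate the stabilizers, or classify the failures for $p=2$. The proof takes the tables of [GL] as input.

Chapter 2 develops the methods. Chapter 3 proves (i) by induction on $\dim G$; the main point is that for odd $p$ there are almost no extensions between the composition factors which matter. Chapter 4 proves (ii) by comparing the stabilizer of a subspace with its pointwise stabilizer, which (i) controls. Chapter 5 proves Theorem 3.

### 1.2. Notation

In characteristic zero, Theorem 1 follows from [Ri], applied to $V$ and to $G\times \mathrm{GL}_k$ acting on $\operatorname{Hom}(K^k,V)$. So we assume $p>0$.

We take $G$ simply connected, with Lie algebra $\mathfrak g$, and identify $B_2$ with $C_2$. If $p=2$ we replace $B_\ell$ by $C_\ell$ using the bijective exceptional isogeny. Stabilizers are reduced subgroups, except in Theorem 3(ii).

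We write $N$ for the natural module of a classical group, $L(\lambda)$ for the irreducible module of highest weight $\lambda$, and $V^{(q)}$ for the Frobenius twist of $V$ by a power $q$ of $p$. We write $c_V(g)$ for the codimension of the fixed space of $g$. A *standard* subgroup is the derived group of a Levi subgroup.

By Lemma 2.1 we may take $K$ uncountable. A property holds for *general* points if it holds outside a countable union of proper closed subsets.

### 1.3. Results on irreducible modules

An action *has TGS* if its generic stabilizer is the kernel of the action. A non-trivial irreducible module is *listed* if it does not have TGS. Up to twists and graph automorphisms, these modules appear in [GL, Tables 1.1–1.3]. Table 1 records those for which the identity component of the generic stabilizer is not a torus. Stabilizers are given modulo the kernel, and their embeddings are described in [GL, §5.2].

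**Table 1.**

| $G$ | module | generic stabilizer |
|---|---|---|
| $\mathrm{SL}_n$ | $N$; $\Lambda^2N$ ($n\ge5$ odd) | non-reductive |
| $\mathrm{SL}_n$ | $S^2N$ ($n\ge3$, $p$ odd); $\Lambda^2N$ ($n\geq4$ even) | $\mathrm{SO}_n$; $\mathrm{Sp}_n$ |
| $\mathrm{SL}_6$; $\mathrm{SL}_7$; $\mathrm{SL}_8$ | $\Lambda^3N$ | $A_2^2.\mathbb Z_{(p,2)}$; $G_2$; $A_2.\mathbb Z_{(p,2)}$ |
| $B_\ell$ ($\ell\ge3$, $p$ odd); $D_\ell$ | $N$ | $D_\ell$; $B_{\ell-1}$ |
| $B_3$; $B_4$; $B_5$; $B_6$ (type $C$ if $p=2$) | spin | $G_2$; $B_3$; $A_4.\mathbb Z_{(p,2)}$; $A_2^2.\mathbb Z_{(p,2)}^2$ |
| $C_\ell$ | $N$; spin if $(\ell,p)=(2,2)$ | non-reductive |
| $C_\ell$, $(\ell,p)\ne(2,2)$ | $L(\omega_2)$ | $C_1^\ell$, but $C_1^3.\mathbb Z_3$ if $(\ell,p)=(3,3)$ and $C_1^4.\mathbb Z_2^2$ if $(\ell,p)=(4,2)$ |
| $D_5$; $D_6$; $D_7$ | half-spin | $B_3U_8$; $A_5.\mathbb Z_{(p,2)}$; $G_2^2.\mathbb Z_{(p,2)}$ |
| $E_6$; $E_7$ | $L(\omega_1)$; $L(\omega_7)$ | $F_4$; $E_6.\mathbb Z_{(p,2)}$ |
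| $F_4$ | $L(\omega_4)$, and $L(\omega_1)$ if $p=2$ | $D_4.\mathbb Z_{(p,3)}$ |
| $G_2$ | $L(\omega_1)$, and $L(\omega_2)$ if $p=3$ | $A_2$ ($p$ odd), $A_1U_5$ ($p=2$) |

We also use the following facts about a non-trivial irreducible module $L$. Let $\mathcal P$ be the set of elements of $G$ which are unipotent of order $p$, or semisimple of prime order modulo $Z(G)$.

**(GL1)** With the exception mentioned in §1.1, each $\mathcal G_k(L)$ has a generic stabilizer, given in [GL, Tables 1.1–1.6]. If its identity component is not reductive, there is a dense orbit.

**(GL2)** The action on $X=L$ or $X=\mathcal G_k(L)$ has TGS if and only if the fixed points of each $g\in\mathcal P$ have codimension greater than $\dim g^G$ [GL, Corollary 7].

Let $k_0(L)$ be the least $k\le\frac12\dim L$ such that $\mathcal G_k(L)$ has TGS, or $\infty$ if there is none. By [GL, Table 3.1]:

- $k_0=2$ for $\Lambda^3N$ with $n=7,8$, for $L(\omega_2)$ in type $C_\ell$ with $\ell\ge4$, and for the spin modules of $B_6$ and $D_7$;
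- $k_0=3$ for $L(\omega_2)$ in type $C_3$, for $L(\omega_4)$ in type $F_4$, and for the half-spin modules of $D_6$.

**(GL3)** Call a listed module *starred* if, up to twists and duality, it is $L(3\omega_1)$ for $A_1$ with $p\ge5$, or $L(\omega_1+\omega_2)$ for $A_3$ with $p=3$, or $N\otimes N^{(q)}$ or $N\otimes N^{*(q)}$ for $\mathrm{SL}_n$ with $q>1$. A starred module has dimension $\dim G+1$, and $G$ has finitely many orbits on its lines ([GL, Table 1.1] and [GLMS, Corollary 1]). We call the other listed modules *plain*. Each is a twist of a restricted module.

## 2. Methods

In this chapter $H$ is any linear algebraic group acting on an irreducible variety $X$.

### 2.1. Countability

The use of countability in the first lemma follows Martin [M].

**Lemma 2.1.** *The existence of a generic stabilizer is unaffected by extending the algebraically closed field $K$. If $K$ is uncountable, and the stabilizers of general points lie in countably many conjugacy classes, then there is a generic stabilizer.*

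*Proof.* The condition that $C_H(x)$ and $C_H(y)$ be conjugate is first order. So it defines a constructible equivalence relation on $X$, compatible with field extension. A generic stabilizer exists precisely when this relation is dense in $X\times X$, or equivalently when some class is dense. Over an uncountable field, $X$ is not a countable union of proper closed subsets. ∎

**Lemma 2.2.** *Let $S_0\le H$ be closed and put $\bar H=N_H(S_0)/S_0$. Suppose that for general $x$ some conjugate $S$ of $C_H(x)$ contains $S_0$ as a normal subgroup. Then there is a generic stabilizer in each of the following situations:*

*(a) the groups $S/S_0$ have no element of order $p$;*

*(b) $\bar H^\circ$ is a torus;*

*(c) $\bar H^\circ$ is reductive and the groups $S/S_0$ have order dividing $p$.*

*Proof.* We show that the possible subgroups $F=S/S_0$ lie in countably many $\bar H$-classes.

(a) Here $F^\circ$ is a torus, for which there are countably many classes. The quotient $F/F^\circ$ is a finite $p'$-subgroup of $N_{\bar H}(F^\circ)/F^\circ$. A finite $p'$-group has only finitely many classes of homomorphisms into a given algebraic group, since the vanishing of $H^1$ makes each class open.

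(b) There are countably many choices for $F_0=F\cap\bar H^\circ$ and for $F_1=F\bar H^\circ/\bar H^\circ$. Given these, the classes of $F$ are indexed by a subset of the finite group $H^1(F_1,\bar H^\circ/F_0)$.

(c) A group with reductive identity component has finitely many unipotent classes [Spa, I.4.1]. ∎

Usually $S_0$ will be the generic stabilizer for $H^\circ$. If $H^\circ$ is reductive, and $S_0$ is standard or lies in a torus, then $\bar H^\circ$ is reductive. Indeed, $N_H(S_0)^\circ$ contains a maximal torus and is stable under an automorphism of $H^\circ$ which inverts that torus.

Call an action *toral* if the general stabilizers are conjugate into a fixed subgroup whose identity component is a torus. By the proof of (b), a toral action has a generic stabilizer. A module with a toral quotient is toral.

### 2.2. Reduction to a subgroup

If some group acts on $X$ commuting with $H$, and the two together have a dense orbit, then $H$ has a generic stabilizer. We use this without comment.

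**Lemma 2.3.** *Let $\pi:V\to E$ be a surjection of $H$-modules, and let $J$ be a generic stabilizer for $E$. If $J$ has a generic stabilizer on $\pi^{-1}(E^J)$, then $H$ has one on $V$.*

*Proof.* The set $H.E^J$ is dense in $E$. The points of a dense open subset of $E^J$ have stabilizer containing $J$ and conjugate to $J$, hence equal to $J$. So $C_H(v)=C_J(v)$ on a dense open subset of $\pi^{-1}(E^J)$. Finally, $H\times\pi^{-1}(E^J)\to V$ is dominant. ∎

In this situation we say that $E$ *reduces* $V$ *to* $J$. If $V=E\oplus V'$, it suffices to treat the action of $J$ on $V'$.

### 2.3. Consequences of the irreducible case

We shall often use a dimension count. Suppose that each element of a subvariety $Z$ of $H$ has fixed point set of codimension greater than $\dim Z$. Then general stabilizers miss $Z$. If the codimension is only known to be at least $\dim Z$, they meet $Z$ in a finite set.

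**Lemma 2.4.** *Let $L_1,\dots,L_r$ be the non-trivial composition factors of a $G$-module $V$. The general stabilizer on $V$ is central if some $L_j$ has TGS, or if $\sum_j1/k_0(L_j)\ge1$, or if $r\ge2$ and some $L_j$ is starred.*

*Proof.* Every non-central closed subgroup meets $\mathcal P$, which is a countable union of classes. Since $c_V\ge\sum c_{L_j}$, it suffices to prove that $\sum c_{L_j}(g)>\dim g^G$ for $g\in\mathcal P$.

In the first case this is (GL2). In the second, the fixed points of $g$ on $\mathcal G_k(L)$ have codimension at most $k\,c_L(g)$. So (GL2) gives $k_0(L)\,c_L(g)>\dim g^G$.

For the third case let $L$ be starred, and consider the pairs $(g',v)\in g^G\times L$ with $g'v=v$. Those with $v$ in the cone over a single orbit form a set of dimension at most $\dim G+1=\dim L$. Finitely many such cones cover $L$. Hence $c_L(g)\ge\dim g^G$, and a second non-trivial factor makes the inequality strict. ∎

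**Lemma 2.5.** *If $L$ is irreducible, then $L^{\oplus m}$ has a generic stabilizer, except possibly when $G=C_3$, $p=2$, $L$ is the spin module and $m=4$.*

*Proof.* We may assume $m<\dim L$. If $\mathcal G_m(L)$ has a dense orbit, then $G\times\mathrm{GL}_m$ has a dense orbit on $L^{\oplus m}$.

Otherwise, by (GL1) and duality, the general stabilizers are conjugate to closed normal subgroups $S$ of a fixed group $J$ with $J^\circ$ reductive. There are countably many choices for $S^\circ$. The finite group $S/S^\circ$ centralizes the identity component of $J/S^\circ$, and this centralizer is a finite extension of a torus. Now argue as in Lemma 2.2(b). ∎

### 2.4. Some explicit actions

Raising coordinates to the $q$th power is an equivariant homeomorphism $L\to L^{(q)}$. So twisting a direct summand of a module does not affect the existence of a generic stabilizer on that module.

**Lemma 2.6.** *Let $A=\mathrm{SL}_2^m$, with natural modules $N_1,\dots,N_m$. There is a generic stabilizer on an $H$-module $M$ in each of the following cases, where all summands may be twisted.*

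*(a) $H=A$, and $M$ is a direct sum of modules $K$, $N_i$ and $N_i\otimes N_j$.*

*(b) $m=p=3$, $H^\circ=A$ has index 3, and $M|_A$ is a direct sum of modules $K$, $\bigoplus_i N_i$ and $\bigoplus_{i<j}N_i\otimes N_j$.*

*(c) $H^\circ=\mathrm{SL}_3$ has index at most 2, and $M|_{H^\circ}$ is a direct sum of modules $K$, $N\oplus N^*$ and $N\otimes N^*$.*

*Proof.* (a) A summand $N_i\otimes N_j$ with $i\ne j$ reduces $M$ to a group $\mathrm{SL}_2^{m-1}$, in which two factors have been identified, and we use induction on $m$. If there is no such summand, the factors act independently. Each acts on a sum of copies of $K$ and $N_i$, or has the toral summand $N_i\otimes N_i\cong\mathfrak{gl}_2$.

(b) Let $S_0$ be the generic stabilizer for $A$. If the tensor products occur, the reductions in (a) show that $S_0$ lies in a torus. If not, $S_0$ is $A$, a maximal unipotent subgroup of $A$, or $1$. Lemma 2.2(c) applies in each case.

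(c) The generic stabilizer for $H^\circ$ is $\mathrm{SL}_3$, a standard $\mathrm{SL}_2$, or a subgroup of a torus. Apply Lemma 2.2(a) or (c). ∎

Next let $n=2m+1\ge5$, and let $\Pi_j$ be the space of polynomials in $t$ of degree at most $j$. On $N=\Pi_{m-1}\oplus\Pi_m^*$ define alternating forms
$$B_i\big((f,\alpha),(f',\alpha')\big)=\alpha(t^if')-\alpha'(t^if)\qquad(i=0,1).$$
The radicals of the members of the pencil $\langle B_0,B_1\rangle$ are spanned by the evaluations $e_z\in\Pi_m^*$, for $z\in\mathbb P^1$. They form a rational normal curve. For $\psi\in\Pi_{2m-1}^*$ put $u_\psi(f,\alpha)=(f,\alpha+\psi(f\,\cdot\,))$. Part (a) below is a variant of a calculation in [GL, §6.2].

**Lemma 2.7.** *(a) The stabilizer of $(B_0,B_1)$ in $\mathrm{SL}(N)$ is $\{u_\psi\}$, and the orbit of $(B_0,B_1)$ is dense in $\Lambda^2N^*\oplus\Lambda^2N^*$.*

*(b) If $f$ has distinct roots $z_1,\dots,z_{m-1}$, then the stabilizer of $(B_0,B_1,(f,\alpha))$ is*
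$$S_f=\Big\{(h,\beta)\mapsto \big(h,\ \beta+\textstyle\sum_i c_ih(z_i)e_{z_i}\big):c_i\in K\Big\}.$$

*(c) $\mathrm{SL}(N)$ has a generic stabilizer on $(\Lambda^2N^*)^{\oplus a}\oplus N^{\oplus b}$ for all $a,b\ge1$.*

*Proof.* (a) An element $g$ of the stabilizer fixes each line $Ke_z$, so it acts on $\Pi_m^*$ as a scalar $c$. By the invariance of $B_0$ it acts on the quotient as $c^{-1}$, and so $c=\det g=1$.

Thus $g-1$ is a bilinear map $\theta:\Pi_{m-1}\times\Pi_m\to K$. The two forms are preserved exactly when $\theta(f,f')$ and $\theta(f,tf')$ are symmetric in $f,f'\in\Pi_{m-1}$. This says that $\theta(t^i,t^j)$ depends only on $i+j$. The orbit therefore has dimension $n^2-1-2m=n(n-1)$.

(b) The functionals $\psi$ vanishing on $f\Pi_m$ are spanned by the evaluations at the $z_i$.

(c) Suppose $a=1$; we may assume $b<n$. The stabilizer of a general form contains $\mathrm{Sp}_{2m}\ltimes\operatorname{Hom}(N/R,R)$, where $R$ is the radical. This group has a dense orbit on $\mathcal G_b(N)$, so $\mathrm{GL}_n\times\mathrm{GL}_b$ has a dense orbit on the module.

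Suppose $a\ge2$. The groups $S_f$ are all conjugate, because the vectors $e_{z_i}$ are independent, as are the forms $h\mapsto h(z_i)$. This settles the case $(a,b)=(2,1)$. No non-trivial element of $S_f$ fixes a further general vector. Nor does it fix a further general form $B$, since $c_i\ne0$ would force $B(e_{z_i},\Pi_m^*)=0$. ∎

## 3. Modules

In this chapter we prove Theorem 1(i), assuming it for all simple groups of smaller dimension.

### 3.1. Completely reducible modules

**Proposition 3.1.** *If $V$ is completely reducible, it has a generic stabilizer.*

*Proof.* Discard the trivial summands and untwist the others. If some summand is toral we are done, so we may assume that all of them occur in Table 1. By Lemma 2.5 we may assume that $V$ is not isotypic, apart from the exception in that lemma.

We say that *induction applies* when $V$ reduces to a simple group, and either $p$ is odd or the remaining module is completely reducible. A central subgroup of $G$ may be ignored here, by Lemma 2.2(a). Minuscule modules are completely reducible on restriction to standard subgroups. Via the isogeny, so are the spin modules for $C_\ell$ with $p=2$.

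**Type $B$ and exceptional types.** In type $B_\ell$ we have $p$ odd, and $N$ reduces $V$ to $D_\ell$. For $G_2$ we have $p=3$, and $V$ reduces to $A_2$. For $E_6$ it reduces to $F_4$, and if $p=2$ the 27-dimensional modules restrict as $L(\omega_4)\oplus K$. Induction applies in these cases.

For $F_4$ we have $p=2$. Then $L(\omega_4)$ reduces $V$ to the long root subgroup $D_4$, for which $L(\omega_1)$ is the toral module $L(\omega_2)$.

**Type $A$.** Let $G=\mathrm{SL}_n$. If both $N$ and $N^*$ occur, they reduce $V$ to $\mathrm{SL}_{n-1}$ and induction applies. So assume that at most one of them occurs. We use duality freely.

*Suppose $S^2N$ occurs.* Then $p$ is odd and $V$ reduces to $\mathrm{SO}_n$, so we may assume $n=4$. A further summand $N$ or $N^*$ reduces $V$ to $\mathrm{SO}_3$, and a summand $\Lambda^2N$ by itself reduces it to $\mathrm{Sp}_4$. A further summand $S^2N^*$ gives the finite stabilizer of two general quadratic forms.

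*Suppose next that $\Lambda^3N$ occurs.* We may assume that $\Lambda^3N$ and its dual occur only once in total, by Lemma 2.4 if $n=7,8$, and by [GL, Table 1.4] if $n=6$. Let $H$ be the generic stabilizer on $\Lambda^3N$.

Let $n=6$, so that $H^\circ=\mathrm{SL}(N_1)\times\mathrm{SL}(N_2)$ with $N=N_1\oplus N_2$. If $\Lambda^2N$ occurs, its $H$-summand $N_1\otimes N_2$ reduces us to Lemma 2.6(c); the dual is similar. Otherwise there remain $m$ copies of $N$ or of $N^*$. Then $H^\circ$ has a dense orbit if $m\le2$, and has trivial generic stabilizer if $m\ge3$. So Lemma 2.2 applies.

If $n=7$ or $8$, induction applies unless $p=2$, so assume $p=2$. For $n=8$, the group $H=A_2.\mathbb Z_2$ acts on $N\cong N^*$ as on $\mathfrak{sl}_3$. This module is toral, and it is a quotient of $\Lambda^2N$ via the Lie bracket.

For $n=7$ we have $H=G_2$. The $H$-modules $\Lambda^2N$ and $\Lambda^2N^*$ have highest weight $\omega_2$. The Weyl module of this weight is irreducible, so it is a direct summand, and it is toral. There remains $M^{\oplus m}$, where $M=N$ or $N^*$ has as weights the short roots and $0$.

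- Suppose $M^H\ne0$. If $m=1$, the stabilizer of a highest weight vector of the 6-dimensional module $M/M^H$ fixes all its lifts, and its orbit is dense. If $m\ge2$, two copies of $M/M^H$ reduce us to a long root $A_1$ [GL, §6.2]. On this group $M$ is completely reducible, so induction applies.
- Suppose $M^H=0$. A vector of weight $0$ has as stabilizer the maximal subgroup $\mathrm{SL}_3.\mathbb Z_2$. The orbit of its line is dense, by dimension. So $M$ reduces us to Lemma 2.6(c).

*Finally suppose that only $N$, $\Lambda^2N$ and their duals occur, and that $\Lambda^2N^*$ does occur.* If $n=2m$, this summand reduces $V$ to $\mathrm{Sp}_{2m}$. The same holds for $\Lambda^2N^*\oplus N^*$ if $n=2m+1$. What remains is a sum of trivial modules, natural modules and exterior squares. If there is no exterior square, use Lemma 2.5. Otherwise one of them reduces us to $\mathrm{SL}_2^m$, the stabilizer of two general alternating forms, and Lemma 2.6(a) applies.

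If $n=2m+1$, then $\Lambda^2N^*\oplus\Lambda^2N$ likewise reduces $V$ to $\mathrm{SL}_2^m$: the radical of the first component and the support of the second are complementary. All other modules are covered by Lemma 2.7(c).

**Type $D$.** If $N$ occurs exactly once, it reduces $V$ to $B_{\ell-1}$, on which the half-spin modules are irreducible. Two copies of $N$ reduce $V$ to a standard $D_{\ell-1}$. Induction applies in both cases. By triality we may therefore assume that $\ell\ge5$, and that $V$ is a sum of half-spin modules of both kinds. Lemma 2.4 deals with $\ell=7$.

Let $\ell=6$. By Lemma 2.4 we may assume there are just two summands. The first reduces $V$ to a group $H$ with $H^\circ=\mathrm{SL}_6$ of index at most 2, and $H^\circ$ acts on the second as on $N\oplus N^*\oplus\Lambda^3N$. By the reductions in type $A$, first to $\mathrm{SL}_5$ and then using $\Lambda^2\oplus\Lambda^{2*}$, the generic stabilizer for $H^\circ$ is a standard $\mathrm{SL}_2^2$. So Lemma 2.2 applies.

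Let $\ell=5$, with half-spin modules $L$ and $L^*$. A general vector of either has stabilizer $QB_3$, where $Q$ is the unipotent radical of a parabolic subgroup $QD_4T_1$ and $B_3<D_4$. For a general pair of vectors these parabolic subgroups are opposite. So the pair is conjugate to a general point of $L^Q\oplus(L^*)^{Q^-}$, and its stabilizer lies in $D_4$. This space is a sum of two isomorphic 8-dimensional $D_4$-modules. Hence $L\oplus L^*$ reduces $V$ to a standard $A_3$, and induction applies.

**Type $C$.** If $p$ is odd and $L(\omega_3)$ occurs for $C_3$, induction applies.

*Suppose $L(\omega_2)$ occurs, with $(\ell,p)\neq(2,2)$, and no spin module occurs.* Then $L(\omega_2)$ reduces $V$ to Lemma 2.6(a) or (b), unless $(\ell,p)=(4,2)$. In that case Lemma 2.4 lets us assume that what remains is $N^{\oplus r}$. If $r=1$, there is a dense orbit. If $r\ge2$, a general pair of vectors has distinct determinants in the four planes $N_i$. An element fixing the pair therefore preserves each $N_i$, and so is trivial.

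*Suppose both $L(\omega_2)$ and a spin module occur*, so that $p=2$ and $3\le\ell\le6$. Lemma 2.4 deals with $\ell=6$. Otherwise let $H$ be the generic stabilizer on the spin module. Then $L(\omega_2)$ is toral for $H$:

- If $\ell=3$, it is the 14-dimensional module for $H=G_2$.
- If $\ell=4$, then $H$ lies in the short root subgroup $D_4$, on which the module is $L(\omega_2)$.
- If $\ell=5$, the fixed space of the centre of $H^\circ=\mathrm{SL}_5$ is an $H$-summand isomorphic to $\mathfrak{sl}_5$.

*Finally suppose $p=2$, and $V$ consists of $r$ natural modules and $m\ge1$ spin modules.* If $r\ge2$, then $V$ reduces to a standard $C_{\ell-1}$. So assume $r\le1$. If $\ell=2$, the exceptional isogeny lets us assume also that $m=1$. Then $G$ has a dense orbit on pairs of lines, by the Bruhat decomposition. Now let $\ell\ge3$.

If $m=1$, we must treat $H$ acting on $N$. For $\ell=3,4$, this is an irreducible module for a simple group. For $\ell=5,6$, the generic stabilizer for $H^\circ$ is a standard $\mathrm{SL}_4<\mathrm{SL}_5$ or $\mathrm{SL}_2^2<\mathrm{SL}_3^2$, and Lemma 2.2(b) applies.

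If $m\ge2$ and $\ell=5,6$, the general stabilizer is finite by [GL, Table 1.4]. If $m\ge2$ and $\ell=3,4$, a general plane in the spin module has stabilizer $A_2T_1.\mathbb Z_2$. The description in [GL, §6.2] shows that the $A_2$ is standard, and that it is the kernel of $A_2T_1$ on the plane. So two spin modules reduce $V$ to Lemma 2.6(c). This also covers the exception in Lemma 2.5. ∎

### 3.2. Extensions in odd characteristic

For the rest of this chapter $p$ is odd.

**Lemma 3.2.** *(a) If $L$ is listed, then $H^1(G,L)=0$ unless $L$ is a twist of one of the following modules, in which case $\dim H^1(G,L)=1$.*

- *First kind: the non-trivial composition factor of $\mathfrak g$, for $A_\ell$ with $p\mid\ell+1$ or $E_6$ with $p=3$; that of $S^2N$ for $\mathrm{SO}_n$ with $p\mid n$; and $L(\omega_4)$ for $C_4$ with $p=3$.*
- *Second kind: $L(\omega_2)$ for $C_\ell$ with $p\mid\ell$, and $L(\omega_4)$ for $F_4$ with $p=3$.*

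*(b) Let $G\ne A_1,G_2$, and let $L,L'$ be plain. Then $\operatorname{Ext}^1_G(L,L')=0$, unless $G=A_2$, $p=3$ and $\{L,L'\}=\{L(\omega_1+\omega_2)^{(q)},L(\omega_i)^{(3q)}\}$.*

*Proof.* Since $\mathfrak g$ is perfect, it acts trivially on any extension of two modules on which it acts trivially. So a common twist may be removed. Also $\operatorname{Ext}^1$ between simple modules is symmetric [J, II.2.12].

Let $L(\lambda)$ be plain and restricted. The non-zero weights of the Weyl module of weight $\lambda$ have multiplicity one. The weight tables in [GL] show that its radical is $K$ in the cases named in (a), is $L(\omega_1)$ for $(G,\lambda,p)=(G_2,\omega_2,3)$, and is zero otherwise. By [J, II.2.14], this proves (a) for plain modules, and proves (b) when the two twists agree.

Now let $G\ne G_2$, and consider a non-split extension
$$0\to L(\mu)\to E\to L(\nu)^{(q)}\to0,$$
with $\mu,\nu$ restricted, both modules plain, and $q\ge p$. Lift a highest weight vector of the quotient to a vector $v$ of weight $q\nu$. If $\mathfrak gv=0$, then $E^{\mathfrak g}$ is a complement to $L(\mu)$. So $\mathfrak gv\ne0$. As $\mathfrak g$ is generated by the $e_{\pm\alpha}$ with $\alpha$ simple, we conclude that
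$$q\nu\pm\alpha\ \text{ is a weight of }L(\mu)\text{ for some simple root }\alpha.\tag{3.1}$$

Assume $G$ has rank at least 2. Let $\tilde\alpha$ be the highest root, and put $m(\lambda)=\langle\lambda,\tilde\alpha^\vee\rangle$. Every weight of $L(\mu)$ takes value at most $m(\mu)$ on the coroot of every long root. By inspection $m(\mu)\le2$, except that $m(\mu)=3$ for the symmetric cubes of $A_2$, where $p\ge5$.

Since $0\le\langle\alpha,\tilde\alpha^\vee\rangle\le1$, condition (3.1) forces $q=p=3$, $m(\nu)=1$ and $m(\mu)=2$. It also forces $\langle\alpha,\tilde\alpha^\vee\rangle=1$, with the minus sign in (3.1).

If $\langle\nu,\alpha^\vee\rangle=0$, then $3\nu-\alpha$ takes the value 4 on the coroot of $s_\alpha\tilde\alpha$, which is impossible. So $\nu$ is the fundamental weight belonging to $\alpha$. Outside types $A$ and $C$ this weight is $\tilde\alpha$, contradicting $m(\nu)=1$.

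Hence, up to duality, $\nu=\omega_1$, and $3\nu-\alpha=\omega_1+\omega_2$ is a weight of $L(\mu)$. In type $C$ this is impossible, because $\mu\in\{2\omega_1,2\omega_2\}$ lies in the root lattice. In type $A_\ell$, the weight $\mu$ is $2\omega_1$, $2\omega_\ell$, $\omega_1+\omega_\ell$, or $2\omega_2$ with $\ell=3$. Only $\mu=\omega_1+\omega_2$ with $\ell=2$ is possible. This proves (b).

It remains to prove (a) for starred modules. On the first two, $Z(G)$ acts non-trivially, so $H^1=0$. For the others, $H^1$ is an $\operatorname{Ext}^1$ group between twists of $N$ and $N^*$, and so vanishes by (b) if $n\ge3$. If $n=2$, then (3.1) forces $q=3$. The module is then $L(4\omega_1)$, whose Weyl module has radical $K$; this is the case $\mathrm{SO}_3$ of (a). ∎

When $\dim H^1(G,L)=1$, write $\hat L$ for the non-split extension with submodule $L$ and quotient $K$.

**Lemma 3.3.** *If $L$ is of the first kind, then $L$ and $\hat L$ are toral. If $L$ is of the second kind, let $A$ be the subgroup generated by the long root subgroups. Then each of $L$ and $\hat L$ has generic stabilizer $A$ or $A.\mathbb Z_3$, the latter only for $C_3$ or $F_4$ with $p=3$.*

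*Proof.* The statements about $L$ are in [GL]. We may assume that $L$ is untwisted.

For the first kind, $\hat L$ is a dual Weyl module. Dualizing the descriptions in [GL, §5.1], we obtain an adjoint group $J$ of type $A$ or $E_6$, with maximal torus $T_J$, such that one of the following holds:

- $G$ covers $J$, and $\hat L=\operatorname{Lie}J$;
- $G$ covers $C_J(\theta)^\circ$ for an involution $\theta$ inverting $T_J$, and $\hat L$ is the $(-1)$-eigenspace of $\theta$ on $\operatorname{Lie}J$.

For $\mathrm{SO}_n$ the second space consists of the symmetric matrices modulo scalars.

Take $y\in\operatorname{Lie}T_J$ on which no root vanishes. Then $\operatorname{ad}y$ is invertible on the sum of the root spaces, so the conjugates of such elements $y$ are dense in $\hat L$. Moreover $C_J(y)\le N_J(T_J)$. So $\hat L$ is toral.

For the second kind, the non-zero weights of $\hat L$ are the short roots, so $A$ fixes the zero weight space $Y$. For general $y\in Y$ we have $e_\alpha y\ne0$ for every short root $\alpha$. Hence $G.Y$ is dense and $C_G(y)^\circ=A$. Since $N_G(A)/A$ is finite, $C_G(y)$ is the kernel of $N_G(A)$ on $Y$. This lies in the kernel on $Y\cap L$, which is the generic stabilizer for $L$. ∎

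### 3.3. Proof of Theorem 1(i)

By Proposition 3.1 we may assume that $p$ is odd and $V$ is non-trivial. By Lemma 2.4 we may assume that all non-trivial composition factors are listed.

A minimal non-trivial quotient $E$ of a module has simple socle $L$, and $E/L$ is trivial. So $E$ is $L$ or $\hat L$.

If $V$ has a starred factor, we may assume by Lemma 2.4 that it has no other non-trivial factor. Then $E$ is toral. So assume all non-trivial factors are plain.

*Let $G=G_2$.* Then $E$ is irreducible. It is toral, or it reduces $V$ to $A_2$.

*Let $G=A_1$.* For $g\in\mathcal P$ we have $\dim g^G=2$. A non-trivial factor $L$ has $c_L(g)\ge2$, unless $\dim L=2$ and $g$ is unipotent, in which case $c_L(g)=1$. So we may assume that $V$ has one non-trivial factor, or has two, both of dimension 2.

If a factor of dimension greater than 2 occurs, then $E$ is toral. Otherwise the centre splits off the trivial factors, and only the case $\dim V=4$ needs attention. Here a general stabilizer is unipotent. It is finite by the dimension count, since $c_V(u)\ge2$ for unipotent $u\neq1$. So the general orbits have codimension one. As $G$ has no characters, there is a non-constant homogeneous invariant. Hence $G\times K^*$ has a dense orbit.

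*Let $G=A_2$ and $p=3$, and suppose a twist of $L(\omega_1+\omega_2)$ is a composition factor.* Take a quotient $F$ of $V$ which is minimal subject to having such a factor. By Lemma 3.2, after untwisting, $F$ has socle $L=L(\omega_1+\omega_2)$, and $F/L$ is a direct sum of modules $K$ and $L(3\omega_i)$. We show by induction on dimension that every module of this form is toral.

If no $L(3\omega_i)$ occurs, use Lemma 3.3. Otherwise let $F'$ be the kernel of a projection onto, say, $L(3\omega_1)$. Lift a highest weight vector $\bar v$ of this quotient to a weight vector $v$. Since $3\omega_1$ is a maximal weight of $F$, the group $C_G(\bar v)$ fixes $v$. A general vector of $F$ is conjugate to $v+v'$ with $v'$ general in $F'$, and its stabilizer then lies in $C_G(v')$. So $F$ is toral because $F'$ is.

*In all remaining cases*, Lemma 3.2 gives a decomposition
$$V=V'\oplus V'',\tag{3.2}$$
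where $V'$ is completely reducible, and every non-trivial factor of $V''$ is of the first or second kind. By Proposition 3.1 we may assume that $V''$ is non-trivial, and take $E$ to be a quotient of $V''$. By Lemma 3.3 we may assume that its socle is of the second kind.

We are done if $V'$ has a toral summand, or one with simple generic stabilizer. So we may assume that $V'$ is a sum of twisted natural modules for $C_\ell$, and is zero for $F_4$. By Lemma 2.4 we may assume that the kernel of $V''\to E$ has at most one non-trivial factor.

Now $E$ reduces $V$ to $A$ or $A.\mathbb Z_3$, acting on a module $M$. The characters of $Z(A)$ separate the non-trivial $A$-composition factors of the kernel from each other and from the trivial ones. So $M|_A$ is completely reducible.

For $C_\ell$, Lemma 2.6(a) or (b) applies. For $F_4$, the group $A=D_4$ acts on $M$ trivially, or as on a trivial module plus a twist of the sum of its three 8-dimensional modules. In the latter case Table 1 gives successive reductions to $B_3$, to $G_2$ and to a standard $A_2$. Lemma 2.2(c) completes the proof. ∎

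## 4. Grassmannian varieties

Throughout this chapter $p$ is odd. Passing to $V^*$ if necessary, we assume $k\le d/2$. We again use induction on $\dim G$.

### 4.1. Tame modules

Put $W=K^k$, and let $G\times\mathrm{GL}(W)$ act on $\operatorname{Hom}(W,V)$. Call $V$ *tame* if a general $\varphi\in\operatorname{Hom}(W,V)$ is fixed by no unipotent pair $(u,x)$ with $x\ne1$. A module with a tame quotient is tame.

**Lemma 4.1.** *If $V$ is tame, then $\mathcal G_k(V)$ has a generic stabilizer.*

*Proof.* The pointwise stabilizer $S_0$ of a general subspace $U$ is a generic stabilizer for $V^{\oplus k}$, which exists by Theorem 1(i). It is normal in $C_G(U)$, and by tameness the quotient has no element of order $p$. Apply Lemma 2.2(a). ∎

In particular we may assume $k\ge2$.

For tuples $\kappa,\nu$ of non-negative integers put $\beta(\kappa,\nu)=|\kappa||\nu|-\sum\kappa_i\nu_i$. Suppose the unipotent elements $x$ and $u$ act on $W$ and on a module $M$ of dimension $n$, with Jordan types dual to the partitions $\kappa$ and $\nu$. Then the fixed space of $(u,x)$ on $\operatorname{Hom}(W,M)$ has codimension $\beta(\kappa,\nu)$, and the class of $x$ has dimension $\beta(\kappa,\kappa)$. If $x\ne1$, we have
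$$\beta(\kappa,\nu)\ge n,\qquad\text{and}\qquad \beta(\kappa,\nu)=n+\operatorname{rank}(u-1)^2\ \text{ if }k=2.\tag{4.1}$$
Expanding $\sum(\kappa_i/k-\nu_i/n)^2\ge0$, as in Kac's treatment of quivers [K], gives
$$\beta(\kappa,\nu)\ge\frac k{2n}\beta(\nu,\nu)+\frac n{2k}\beta(\kappa,\kappa).\tag{4.2}$$
Write $D_M(u)=\beta(\nu,\nu)$ for the dimension of the class of $u$ in $\mathrm{GL}(M)$. Note that $D_M(u)\ge n\,c_M(u)$.

**Lemma 4.2.** *The module $V$ is tame if every unipotent $u\ne1$ in $G$ satisfies*
$$\frac k2\sum_L\frac{D_L(u)}{\dim L}+\frac{(d-2k)(k-1)}k>\dim u^G,$$
*where $L$ runs over the composition factors of $V$.*

*Proof.* Sum (4.2) over the composition factors, and use $\beta(\kappa,\kappa)\ge2k-2$ for $x\neq1$. This shows that the codimension of the fixed space of $(u,x)$ exceeds the dimension of its class. ∎

**Lemma 4.3.** *If $V$ has a non-trivial composition factor $L$ with $k_0(L)\le k$, then $V$ is tame.*

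*Proof.* Let $B_j(\nu)$ be the minimum of $\beta(\kappa,\nu)-\beta(\kappa,\kappa)$ over tuples with $|\kappa|=j$ and $0\le\kappa_i\le\nu_i$. By [GL, §§3.1–3.2], this minimum is attained at a partition, and it is non-decreasing in $j$ for $j\le|\nu|/2$. It equals the codimension of the fixed points on $\mathcal G_j$ of a unipotent element with dual Jordan type $\nu$.

For $j\le|\nu|/2$ the conditions $\kappa_i\le\nu_i$ may be omitted. Indeed, if $\kappa_i>\nu_i$, then some $h$ has $2\kappa_h<\nu_h$, and moving a unit from $\kappa_i$ to $\kappa_h$ lowers the value.

Let $u$ have order $p$, with dual Jordan types $\delta$ on $V$ and $\nu$ on $L$. For partitions $\kappa$ we have $\beta(\kappa,\delta)\ge\beta(\kappa,\nu)$, by the interpretation as codimensions. So, with $j=k_0(L)$, (GL2) gives
$$B_k(\delta)\ge B_j(\delta)\ge B_j(\nu)>\dim u^G.$$
Hence the general stabilizer on $\mathcal G_k(V)$ has no element of order $p$. ∎

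We record three further reductions.

**(R1)** *Suppose $V=L\oplus K^t$, and $G$ acts on $L$ as $\mathrm{SL}(L)$, $\mathrm{Sp}(L)$ or $\mathrm{SO}(L)$.* Up to $\mathrm{GL}_t$, a subspace $U$ is determined by the flag $U\cap L\subseteq\operatorname{pr}_LU$. There are finitely many $G$-orbits on flags [Spr]. So there is a generic stabilizer.

**(R2)** *Suppose $V$ has a quotient $\pi:V\to \bar V$ of dimension $k$.* The complements to $\ker\pi$ form an open subset both of $\mathcal G_k(V)$ and of $\mathcal G_1(F)$, where $F=\{s\in\operatorname{Hom}(\bar V,V):\pi s\in K\cdot\mathrm{id}\}$. So there is a generic stabilizer, by the case $k=1$.

**(R3)** *Suppose $V=L\oplus V'$, and some $U\in\mathcal G_k(L)$ has dense orbit, with stabilizer $H$.* An open subset of $\mathcal G_k(V)$ is a vector bundle over this orbit, with fibre $\operatorname{Hom}(U,V')$. So it suffices to treat the action of $H$ on the fibre, and tameness may be tested there. If $V'$ is trivial, only the group induced by $H$ on $U$ matters.

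### 4.2. Sums of twisted natural modules

On Grassmannians we can no longer untwist the summands separately. The following case requires the reflection functors of [BGP], in the semilinear form which belongs to the theory of [DR].

**Lemma 4.4.** *Let $G=\mathrm{SL}(N)$ with $n=\dim N>k$, and let $V=N^{(q_1)}\oplus\dots\oplus N^{(q_a)}\oplus K^t$ with $a\ge2$. Then $\mathcal G_k(V)$ has a generic stabilizer.*

*Proof.* A point of $\operatorname{Hom}(W,V)$ is a pair $(M,\xi)$. Here $\xi:W\to K^t$ is linear, and the *representation* $M=(W,N)$ consists of maps $f_i:W\to N$, semilinear for fixed integral powers $\sigma_i$ of the Frobenius automorphism. Equivalently, $M$ is a linear map $f:\bigoplus W^{\sigma_i}\to N$. We write $W(M)$ and $N(M)$ for the two spaces.

Put $\rho M=(\ker f,W)$, with the projections as structure maps. This is a representation for the $\sigma_i^{-1}$. The functor $\rho$ is an equivalence from the representations with $f$ surjective to those whose structure maps have no common kernel. It takes general representations to general ones.

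Initially $an>2k$. As long as $n<ak<2n$, apply $\rho$, which replaces $(k,n)$ by $(ak-n,k)$. This lowers $k+n$ and preserves the inequality $an>2k$.

Suppose the process stops with $ak\ge2n$. Then (4.2) gives $a\beta(\kappa,\nu)>\beta(\kappa,\kappa)+\beta(\nu,\nu)$ whenever $x\ne1$. As $f$ is surjective, a general representation has no automorphism of order $p$. The same then holds for the original $M$, so $V$ is tame.

Suppose instead that it stops with $ak\le n$. Define $P_0=(0,K)$, and define $P_{i+1}$ by requiring that $f$ be surjective and $\rho P_{i+1}=P_i$. The final general representation is a sum of copies of $P_0$ and $P_1$. So the original one is isomorphic to a fixed
$$M=R^b\oplus R'^c,\qquad R=P_i,\quad R'=P_{i+1}.$$

Any representation is the direct sum of copies of $P_0$ and a representation with $f$ surjective, and the latter has no non-zero map to $P_0$. Induction using $\rho$ therefore gives the following facts.

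- $\operatorname{End}P_i\cong K$, and it acts on $W(P_i)$ and $N(P_i)$ as on sums of Frobenius twists of $K$.
- $\operatorname{Hom}(P_i,P_{i+1})\ne0$, and $\dim P_i<\dim P_{i+1}$.
- An indecomposable representation with a non-zero map to $P_i$ is some $P_j$ with $j\le i$.

In particular, the image of any map $R^e\to R'^c$ is a sum of copies of $R$ and $R'$.

An automorphism of $M$ is a triple $(g,h,g')\in\mathrm{GL}_b\times\operatorname{Hom}(R^b,R'^c)\times\mathrm{GL}_c$. It sends $\xi=(\xi_1,\xi_2)$ to $(\xi_1g+\xi_2h,\ \xi_2g')$. Put $w=\dim W(R')$. The map $j\mapsto\xi_2j$ on $\operatorname{Hom}(R',R'^c)=K^c$ is given by $tw$ general semilinear forms. Define also
$$\Phi:\operatorname{Hom}(R,R'^c)\to\operatorname{Hom}(W(R),K^t),\qquad h\mapsto\xi_2h,$$
which is linear over $\operatorname{End}R$.

*Suppose $tw\le c$.* Then $\mathrm{GL}_c$ has a dense orbit on the possible $\xi_2$, and $j\mapsto\xi_2j$ is surjective. A non-zero map $R\to R'$ is injective, by the description of its image. So $\Phi$ is surjective, and $\xi_1$ can be moved to $0$. Hence $\mathrm{GL}(N)\times\mathrm{GL}(W)$ has a dense orbit.

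*Suppose $tw>c$.* Then $j\mapsto\xi_2j$ is injective, so an automorphism fixing $\xi$ has $g'=1$. Choose a complement to $\operatorname{im}\Phi$. After applying an automorphism we may assume that $\xi_1=(\eta_1,\dots,\eta_r,0,\dots,0)$, with the $\eta_j$ independent in this complement. The stabilizer of $\xi$ is then defined by $\xi_1g=\xi_1$ and $h\in(\ker\Phi)^b$. The first condition depends only on $r$.

A basis of $\ker\Phi$ gives a map $R^e\to R'^c$. Its image is killed by $\xi_2$, so it contains no copy of $R'$, and is a sum of copies of $R$. The $e$ components of the map are independent over $\operatorname{End}R$, so the map is injective.

Thus $N=N(R^{b+e})\oplus N''$, where $N''$ is a complement to $N(R^e)$ in $N(R'^c)$. The stabilizer acts trivially on $N''$, and it acts on $N(R^{b+e})$ through a subgroup of $\mathrm{GL}_{b+e}$ depending only on $r$ and $e$. So the general stabilizers lie in finitely many $\mathrm{GL}(N)$-classes. Their intersections with $G$ lie in finitely many $G$-classes. ∎

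### 4.3. Proof of Theorem 1(ii)

By [GL] we may assume that $V$ is reducible.

**The group $A_1$.** Let $c$ be the sum of the $c_L(u)$ over the composition factors, for unipotent $u\ne1$. Lemma 4.2 applies if $c\ge3$, and if $c=2$ and $(k,d)\ne(2,4)$. If $c\le1$, or if the factors have dimensions 3 and 1, then the trivial factors split off and (R1) applies. Otherwise there are two factors, both of dimension $2=k$, and (R2) applies.

From now on $G\ne A_1$. By Lemma 4.3 we may assume that every non-trivial factor $L$ has $k_0(L)>k$. Reading off [GL, Tables 1.4–1.6], the possibilities up to twists and graph automorphisms are as follows.

| $k_0$ | modules |
|---|---|
| 3 | $S^2N$ ($n\ge4$), $\Lambda^2N$ ($n\ge7$), $\Lambda^3N$ ($n=6$) for $\mathrm{SL}_n$; spin for $B_5$, $D_6$; $L(\omega_2)$, $L(\omega_3)$ for $C_3$; $L(\omega_7)$ for $E_7$; $L(\omega_4)$ for $F_4$ |
| 4 | $\Lambda^2N$ for $\mathrm{SL}_6$; spin for $B_4$; $L(\omega_1)$ for $E_6$ |
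| 5 | half-spin for $D_5$ |
| $\infty$ | $N$ for $\mathrm{SL}_n$, $\mathrm{Sp}_n$; $S^2N$ for $\mathrm{SL}_3$; $\Lambda^2N$ for $\mathrm{SL}_5$; the *orthogonal* modules |

Here the orthogonal modules are $N$ for $\mathrm{SO}_n$ with $n\ge5$, the spin module for $B_3$, and the 7-dimensional modules for $G_2$.

By Lemma 3.2, $V$ is completely reducible, with two possible exceptions when $p=3$. One is $G=G_2$, where the trivial factors still split off. The other is that $V$ has a factor of the second kind.

**Case 1: a factor $L$ of the second kind.** Here $G=C_3$ or $F_4$, and $k=2$. By (3.2), $V$ has a quotient which is a twist of $L$ or $\hat L$. The generic stabilizer on $\mathcal G_2(L)$ is $T_1.\mathbb Z_2$ or $A_2.\mathbb Z_2$. It induces no element of order 3 on the plane, so $L$ is tame.

By [GL, §5.2] we have $\hat L=M/Kv_0$. Here $M$ is $\Lambda^2N$ for $G^+=\mathrm{SL}_6$, or $L(\omega_1)$ for $G^+=E_6$; the line $Kv_0$ has dense $G^+$-orbit; and $G=C_{G^+}(v_0)$. A general plane in $\hat L$ thus corresponds, up to $G^+$-conjugacy, to a general line in a general 3-space $U^+\subset M$.

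The stabilizer of $U^+$ in $G^+$ induces a finite group on $U^+$ [GL, §6.2]. Only the scalars in this finite group fix a general line. So $\hat L$ is tame.

**Case 2: summands settled by the tables.** The action on $\mathcal G_k(L)$, and hence that on $\mathcal G_k(V)$, is toral for the following summands $L$:

- for $k=2$: $S^2N$, $\Lambda^3N$, the spin module for $B_5$, and the two modules for $C_3$;
- for $k=3$: the spin module for $B_4$, and $\Lambda^2N$ for $\mathrm{SL}_6$;
- for $k\le4$: $S^2N$ for $\mathrm{SL}_3$.

In the last case, if $k\ge5$, then Lemma 4.2 applies, since $c_L(u)\ge3$ and $\dim u^G\le6$.

For $k=2$, the spin modules for $B_4$ and $D_6$ and the modules for $E_7$ and $F_4$ are tame. Indeed, the identity component of the generic stabilizer induces at most a torus on the plane [GL, §6.2], and the component group has order prime to $p$.

From now on we assume that none of these situations occurs.

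**Case 3: an orthogonal factor $L$, of dimension $n$.** For $u\ne1$, the class of $u$ in $\mathrm{SO}(L)$ has dimension less than $\frac12D_L(u)$. Hence
$$D_L(u)>2\dim u^G.\tag{4.3}$$
So by Lemma 4.2 we may assume $k<n$.

An orthogonal quotient of $V$ induces on $W$ a general quadratic form, which $x$ must preserve. Thus $V$ is tame if $k=2$. It is also tame if it has two orthogonal summands, because two general quadratic forms have a 2-group as stabilizer. Assume $k\ge3$.

If $G=G_2$ and there are two non-trivial factors, Lemma 4.2 applies. By (4.3), its left side exceeds $\frac{2k}7\dim u^G$. When $k=3$ there is an additional term of at least $\frac{16}3$, while $\dim u^G\le12$.

If $G=C_2$ or $A_3$ and a 4-dimensional summand occurs, Lemma 4.2 again applies. Its left side exceeds $\frac k2(\frac26+\frac14)\dim u^G=\frac{7k}{24}\dim u^G$. When $k=3$ there is an additional term of at least $2$, while $\dim u^G\le12$.

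Half-spin summands for $D_5$ are left to Case 4. There remains $V=L\oplus K^t$ with $t\ge1$. By (R1) we may assume that $L$ is the spin module for $B_3$, or that $G=G_2$.

Let $e_1,\dots,e_t$ be a basis of $K^t$. For general $U$ put $U'=U\cap(L\oplus\langle e_2,\dots,e_t\rangle)$. There is a unique vector $v+e_1+\sum_{i>1}c_ie_i$ in $U$ with $v\in L$ orthogonal to $\operatorname{pr}_LU'$. Here $v$ is general, and $U'$ is a general point of $\mathcal G_{k-1}(v^\perp\oplus K^{t-1})$.

Now $C_G(U)=C_J(U')$, where $J=C_G(v)$ is $G_2$ or $A_2$. The line $Kv$ has dense orbit. So the result follows by induction on $\dim G$.

**Case 4: $G=D_5$ and $V=L\oplus V'$, with $L$ a half-spin module.** If $k=4$, the action is toral. If $k=2$ or $3$, we use (R3), with $H^\circ=G_2A_1$ or $A_1^2$ respectively and $H=Z(G)H^\circ$.

If $V'$ is trivial, at most one simple factor of $H$ acts non-trivially on $U$, and Theorem 1(i) and Lemma 2.2(a) apply. If $k=2$ and $V'$ has an orthogonal summand, then $V$ is tame by Case 3. Otherwise $\dim V'$ exceeds the dimension of the unipotent variety of $H$, which is 14 or 4 respectively. So $V$ is tame by (4.1).

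**Case 5: $V=L\oplus V'$, with $L$ the 27-dimensional module for $E_6$, or $\Lambda^2N$ with $n\ge6$ even.** The generic stabilizer on $\mathcal G_k(L)$ induces a finite group on the subspace [GL, §6.2]. So the $L$-component of $\varphi$ leaves only finitely many possibilities for $x$.

Suppose some summand of $V'$ has a non-constant invariant $f$. The corresponding component $\varphi'$ must satisfy $f(\varphi'xw)=f(\varphi'w)$ for all $w$. For unipotent $x\ne1$ this fails for general $\varphi'$, since $w$ and $xw$ can be chosen independent. So $V$ is tame.

Otherwise $G=\mathrm{SL}_n$, $k=2$, and $V'$ is a sum of twists of $N$ and $N^*$. The finite group has order prime to $p$ unless $n=6$ and $p=3$. In that case the generic stabilizer on $\mathcal G_2(L)$ is $A_1^3.S_3$, and an element inducing $x\neq1$ permutes three planes $N_1,N_2,N_3$ cyclically. The determinants of the three components $W\to N_i$ of $\varphi'$ are $A_1^3$-invariant, so their ratios would lie in a finite set. Again $V$ is tame.

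**Case 6: $V=L\oplus V'$, with $L$ a twist of $\Lambda^2N^*$ and $n=2m+1\ge5$.** First let $k\ge3$, so that $n=5$.

- For $k=4,5,6$, the action is toral.
- For $k=3,7$, (R3) applies with $H=Z(G)A_1$, and we use Theorem 1(i).
- For $k\ge8$, Lemma 4.2 applies. Transvections have $D_L(u)=42$ and $\dim u^G=8$. Every other non-trivial unipotent class has Jordan type $(2,2,1)$ in its closure, so $D_L(u)\ge54$, while $\dim u^G\le20$.

Now let $k=2$, and use (R3) with $U=\langle B_0,B_1\rangle$. By Lemma 2.7(a), $H$ induces $\mathrm{GL}_2$ on $U$, with kernel $\{u_\psi\}$. If $V'$ is trivial, apply Theorem 1(i) and Lemma 2.2(a).

The elements of $H$ inducing non-trivial unipotent elements on $U$ form an irreducible variety $Z$ of dimension $2m+2=n+1$. If $V'$ contains an exterior square, then $\dim V'>n+1$, and $V$ is tame by (4.1). So suppose that $V'$ contains a twist of $N$ or $N^*$.

Each $u\in Z$ is conjugate to some $su_\psi$, where $s$ is induced by $t\mapsto t+1$. Since $m\ge2$ and $p$ is odd, $(s-1)^2\Pi_m^*\ne0$. So $\operatorname{rank}(u-1)^2\ge1$ on $N$.

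For general $\psi$, the vector $(u-1)(1,0)$ is a general element of $\Pi_m^*$. So $(u-1)^2(1,0)$ lies outside $(s-1)^2\Pi_m^*$, and the rank is at least 2. By (4.1), the fixed spaces on $\operatorname{Hom}(U,V')$ have codimension at least $\dim Z$ throughout $Z$, and greater than $\dim Z$ on a dense open subset. Hence $V$ is tame.

**Case 7: $G=\mathrm{SL}_n$ or $\mathrm{Sp}_n$, and all non-trivial summands are twists of $N$ or $N^*$.** By (R1) we may assume that there are at least two of them. Then Lemma 4.2 applies if $k>n$, so let $k\le n$. If $G=\mathrm{SL}_n$ and they are all twists of $N$, or all twists of $N^*$, use (R2) for $k=n$ and Lemma 4.4 for $k<n$.

Otherwise there are summands $L_1,L_2$ with $L_2^*\cong L_1^{(q)}$ and $q\ge1$. The invariant pairing between them induces on $W$ a general form, $q$-semilinear in one variable and linear in the other, which $x$ must preserve.

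If $q=1$, let $B$ be the matrix of this form. Then $x$ commutes with $B^{-1}B^{\mathsf T}$, which has distinct eigenvalues. So $V$ is tame.

If $q>1$, then by Lang's theorem the non-degenerate such forms make up one orbit, and $x$ lies in a finite group $\mathrm{GU}_k(q)$. A third summand gives a further independent general form on $W$: a linear form if the summand is trivial, and a pairing with $L_1$ or $L_2$ otherwise. No given unipotent $x\ne1$ preserves such a form. So we may assume $V=L_1\oplus L_2$.

If $G=\mathrm{SL}_n$, then $\mathrm{GL}_n\times\mathrm{GL}_k$ now has a dense orbit. If $G=\mathrm{Sp}_n$, then $x$ also preserves the independent general alternating form induced from $L_1$. This gives tameness for $k\ge3$.

For $k=2$, the two components of $\varphi$ determine planes $W_1,W_2\subset N$ which span a non-degenerate 4-space. The stabilizer is $F\times\mathrm{Sp}_{n-4}$. Here $F\cong\mathrm{SU}_2(q)$ acts on $W_1$ as a conjugate of $\mathrm{SL}_2(q)$, and on $W_2$ by the dual, hence isomorphic, representation. So the 4-space is $W_1\otimes K^2$, and its form is the product of the alternating form on $W_1$ and a non-degenerate symmetric form on $K^2$. This determines the stabilizer up to conjugacy. ∎

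## 5. Actions without generic stabilizers

The first example is modelled on one for $A_7\times A_1$ in [GL, §4.6].

*Proof of Theorem 3(i).* The set of roots of a general quartic has as stabilizer a Klein four-group, which acts regularly on the roots. For $p=2$ this group is unipotent, so it fixes the quartic itself, and is therefore its stabilizer.

The group is conjugate to a group of translations of $\mathbb A^1$, and any two of its regular orbits are translates of each other. So its conjugacy class determines the set of roots up to $\mathrm{PGL}_2$. No equivalence class of four-point sets is dense, and hence there is no generic stabilizer. ∎

*Proof of Theorem 3(ii).* Use the notation of Lemma 2.7, with $m\ge5$. A general point is conjugate to $(B_0,B_1,v^{(p)})$, with $v=(f,\alpha)$ general. Its stabilizer scheme has reduced subgroup $S_f$. Since $\mathfrak{sl}_n$ annihilates $N^{(p)}$, the Lie algebra of this scheme is the annihilator $\mathfrak h$ of $(B_0,B_1)$, which does not depend on $f$.

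A rank one map $r\otimes\zeta$ annihilates an alternating form $B$ exactly when $B(r,\cdot)\in K\zeta$. So the images of the rank one elements of $\mathfrak h$ are precisely the radicals of the members of the pencil. These are the points of the rational normal curve $\{Ke_z\}$. The images of the rank one elements of $S_f-1$ are the points $Ke_z$ with $f(z)=0$.

An element conjugating the stabilizer scheme for $f$ to that for $f'$ therefore induces an automorphism of $\mathbb P^1$ carrying the roots of $f$ to those of $f'$. As $m-1\ge4$, the group $\mathrm{PGL}_2$ has no dense orbit on these sets of roots. ∎
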